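\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{-1,1\}}
\newcommand{\ent}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Len}{\mathbf{Len}}
\newcommand{\cost}{\mathbf{Cost}}
\newcommand{\bigx}{\mathcal{X}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Bounded-Read Trees, Bounded-Read Formulas, and\\ the Fourier Entropy-Influence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{Fourier Entropy-Influence (FEI) conjecture} of Friedgut and Kalai asks for an absolute constant $C$ such that every $f:\bits^n\to\bits$ satisfies $\ent[\wh f^2]\le C\cdot\Inf[f]$. For functions computed by read-$k$ decision trees, Wan, Wright, and Wu obtained $C=9k$. Shalev lowered this to $O(\sqrt k)$ and proposed $O(\log k)$ as the target. We prove the following.
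\begin{itemize}
\item Read-$k$ decision trees satisfy the inequality with $C=\log\log k+O(1)$.
\item Decision trees of expected depth $d$ satisfy it with $C=7+\log(d/\Inf[f])$.
\item Read-$k$ De Morgan formulas, of any size and any depth, satisfy it with $C=34+14\log k$.
\end{itemize}
Replacing the first constant by $o(\log\log k)$ would improve the $O(\log n)$ factor known for arbitrary Boolean functions. We also settle a question of Wan, Wright, and Wu on tree covariance: the bound they proposed is false, but it becomes true after adding a multiple of the total influence.
\end{abstract}

\section{Introduction}

The squared Fourier coefficients of a function $f:\bits^n\to\bits$ sum to one, and so they define a random set $\bigx\subseteq[n]$. We write $\bigx\sim\wh f^2$. The expected size of $\bigx$ is the total influence $\Inf[f]$, and its Shannon entropy is
\[
\ent[\wh f^2]=\sum_{S\subseteq[n]}\wh f(S)^2\log\frac1{\wh f(S)^2},
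\]
where $\log$ always has base $2$. Friedgut and Kalai~\cite{FK96} conjectured that $\ent[\wh f^2]\le C\cdot\Inf[f]$ for an absolute constant $C$. This \emph{FEI conjecture} is open, and we do not resolve it here.

For general $f$ the inequality is known with $O(\log n)$ in place of $C$. It is also known that the entropy is $O(\E[|\bigx|\log(1+|\bigx|)])$~\cite{KKLMS20}, and that it is $O(\Inf[f]+\sum_i\Inf_i[f]\log(1/\Inf_i[f]))$~\cite{Han25}. The conjecture has been verified for symmetric functions and read-once decision trees~\cite{OWZ11}, for read-once formulas~\cite{OT13,CKLS16}, and recently for linear threshold functions~\cite{Shm26}.

Our first result concerns \emph{read-$k$} decision trees, in which each variable labels at most $k$ nodes. Wan, Wright, and Wu~\cite{WWW14} proved the FEI inequality for these trees with constant $9k$. Shalev~\cite{Sha18} improved the constant to $O(\sqrt k)$ and suggested that it should be $O(\log k)$. To our knowledge $O(\sqrt k)$ has remained the best bound; see the recent account in~\cite{PS26}. We obtain a constant exponentially smaller than the suggested one.

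\begin{theorem}\label{thm:readk}
If $f:\bits^n\to\bits$ is computed by a read-$k$ decision tree, then
\[
\ent[\wh f^2]\le\bigl(7+\log(4+\log k)\bigr)\cdot\Inf[f].
\]
For nonconstant $f$, the term $\log k$ may be replaced by $\frac{\Var[f]}{\Inf[f]}\log k$.
\end{theorem}

In particular, the FEI inequality holds with an absolute constant whenever $k\le2^{O(\Inf[f])}$. There are two obstacles to improving the dependence on $k$. First, every function of $n$ variables has a read-$2^{n-1}$ decision tree. A constant $o(\log\log k)$ would therefore give a factor $o(\log n)$ for \emph{all} Boolean functions, which is not known. Second, the main part of our proof applies to trees with real values at the leaves, and for those it is optimal up to the additive constant (see Section~\ref{sec:introtrees}).

Our second result concerns trees of expected depth $d$. For these, \cite{WWW14} obtained the constant $12d$ under the assumption $\Inf[f]\ge1$, and~\cite{CKLS16} showed that $\ent[\wh f^2]=O(d)$.

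\begin{theorem}\label{thm:depth}
If a nonconstant $f:\bits^n\to\bits$ is computed by a decision tree of expected depth $d$, then
\[
\ent[\wh f^2]\le\Bigl(7+\log\frac d{\Inf[f]}\Bigr)\cdot\Inf[f].
\]
\end{theorem}

When $\Inf[f]\ge1$ the constant is at most $7+\log d$. Since $\Inf[f]\le d$, the theorem also recovers the $O(d)$ bound. A logarithmic dependence on the \emph{worst-case} depth already follows from the sensitivity bound of~\cite{GSTW16}.

Our last result moves from trees to formulas. A \emph{De Morgan formula} has fan-in two AND and OR gates, with literals at its leaves. It is \emph{read-$k$} if each variable occurs in at most $k$ leaves. Allowing negation gates or larger fan-in does not change the functions so computed.

\begin{theorem}\label{thm:formula}
If $f:\bits^n\to\bits$ is computed by a read-$k$ De Morgan formula, then
\[
\ent[\wh f^2]\le(34+14\log k)\cdot\Inf[f].
\]
\end{theorem}

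This class contains the read-once De Morgan formulas, the read-$k$ DNFs, and the read-$\lfloor k/2\rfloor$ decision trees. The closest earlier work is by Shmalo~\cite{Shm26}, who proved the constant $41+7\log k$ for read-$k$ DNFs, and more generally for read-$k$ unions or intersections of halfspaces. To our knowledge, the conjecture was open for formulas of unrestricted depth even when $k=2$. We do not know whether $\log k$ can be lowered to $\log\log k$ in Theorem~\ref{thm:formula}.

The remainder of this section outlines the proofs.

\subsection{The Cost of Fixing a Coordinate}

Fix a coordinate $i$, and let $f_+$ and $f_-$ be the restrictions of $f$ to $x_i=1$ and $x_i=-1$. Total influence obeys the recursion
\begin{equation}\label{eq:infrec}
\Inf[f]=\tfrac12\bigl(\Inf[f_+]+\Inf[f_-]\bigr)+\Inf_i[f].
\end{equation}
To state the corresponding recursion for entropy, let $\bigx\sim\wh f^2$ and define
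\[
\cost_i[f]=\ent\bigl[\,\mathbf 1[i\in\bigx]\;\big|\;\bigx\setminus\{i\}\,\bigr].
\]
This is the information needed to tell whether $i\in\bigx$ to a receiver who knows the rest of $\bigx$.

\begin{lemma}\label{lem:split}
For every $f:\bits^n\to\bits$ and every coordinate $i$,
\[
\ent[\wh f^2]\le\tfrac12\bigl(\ent[\wh{f_+}^2]+\ent[\wh{f_-}^2]\bigr)+\cost_i[f]+3\cdot\Inf_i[f].
\]
\end{lemma}

Bounding entropy by fixing one coordinate at a time is an established approach~\cite{OWZ11,Han25}. In particular, Gonz\'alez, MacManus, and Pereyra~\cite{GMP26} showed that for a class closed under restrictions, it suffices to find in each function one coordinate with $\cost_i[f]=O(\Inf_i[f])$. Lemma~\ref{lem:split} is a form of their reduction, and we prove it in Appendix~\ref{app:split} from the two-point log-Sobolev inequality. Our contribution is to control the costs. For trees we do this on average over the nodes, and for formulas we find a single cheap coordinate.

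\subsection{Decision Trees}\label{sec:introtrees}

Let $T$ compute $f$. For an internal node $v$, let $|v|$ be its depth, let $f_v$ be the function computed by the subtree at $v$, and let $f_{v,+}$ and $f_{v,-}$ be the functions computed at its two children. Summing over internal nodes, put
\[
\Len[T]=\sum_v2^{-|v|}\,\Var[f_v],\qquad
\Cov[T]=\sum_v2^{-|v|}\,\Cov[f_{v,+},f_{v,-}].
\]
The second quantity is the \emph{tree covariance} of~\cite{WWW14}. The two are related by
\begin{equation}\label{eq:lencov}
\Len[T]=\Cov[T]+2\cdot\Inf[f]-\Var[f],
\end{equation}
as we check in Section~\ref{sec:defs}.

The protocol of~\cite{WWW14} encodes $\bigx$ by choosing a random path of $T$ that covers $\bigx$. It sends the turns of the path, together with one bit per node marking the elements of $\bigx$. The path has $\Len[T]$ nodes on average, and the protocol pays for each of them. Informally, this is wasteful in two ways. The marks are sparse when the path is long, and the turns are then mostly coin flips that say little about $\bigx$. Our first lemma removes both losses.

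It is convenient to leave out the empty set. For $f:\bits^n\to\mathbb R$, define
\[
\Psi[f]=\sum_{S\ne\emptyset}\wh f(S)^2\log\frac{\Var[f]}{\wh f(S)^2}.
\]

\begin{lemma}\label{lem:len}
If a decision tree $T$ computes a nonconstant $f:\bits^n\to\mathbb R$, then
\[
\Psi[f]\le\Bigl(5+\log\frac{\Len[T]}{\Inf[f]}\Bigr)\cdot\Inf[f].
\]
\end{lemma}

This gives one of the two logarithms in Theorem~\ref{thm:readk}. The other comes from a better covariance bound. For read-$k$ trees, \cite{WWW14} proved $\Cov[T]\le(k-1)\cdot\Var[f]$ and raised the possibility that $\Cov[T]\le\log k\cdot\Var[f]$. Shalev~\cite{Sha18} proved $\Cov[T]\le O(\sqrt k)\cdot\Inf[f]$. We show that the proposed inequality holds with a correction term.

\begin{lemma}\label{lem:cov}
If a read-$k$ decision tree $T$ computes $f:\bits^n\to\mathbb R$, then
\[
\Cov[T]\le\log k\cdot\Var[f]+2\bigl(\Inf[f]-\Var[f]\bigr).
\]
\end{lemma}

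Some correction is necessary. In Appendix~\ref{app:counter} we construct Boolean read-$k$ trees for which $\Cov[T]/\Var[f]$ is arbitrarily close to $k-1$.

For real-valued functions, the two lemmas together are essentially sharp. With~\eqref{eq:lencov} they give $\Psi[f]\le(5+\log(4+\log k))\cdot\Inf[f]$. On the other hand, $f=(x_1+\dots+x_n)/\sqrt n$ has a read-$k$ tree with $k=2^{n-1}$, and it has $\Inf[f]=1$ and $\Psi[f]=\log n=\log(1+\log k)$.

\subsection{Formulas}

Theorem~\ref{thm:formula} follows by induction from the next statement.

\begin{theorem}\label{thm:cheap}
If a nonconstant $f:\bits^n\to\bits$ is computed by a read-$k$ De Morgan formula, then some coordinate $i$ satisfies $\Inf_i[f]>0$ and
$\cost_i[f]\le(31+14\log k)\cdot\Inf_i[f]$.
\end{theorem}

Suppose that flipping $x_i$ can change $f$ only when the variables in a set $J$ take an unlikely value. We call $J$ a \emph{witness} for $i$. A spectral sample that contains $i$ then usually meets $J$, so a receiver who sees that $\bigx$ misses $J$ can be fairly sure that $i\notin\bigx$. This makes $i$ cheap, provided that the total influence of $J$ is not much larger than that of $i$. A related principle, that a rarely satisfied gate forces its variables into the spectral sample, is used in~\cite{Shm26}.

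We build witnesses out of subformulas, in such a way that each subformula serves few coordinates. A variable may still lie in arbitrarily many nested subformulas, so summing influences directly loses a factor that depends on the depth. We avoid this loss by using only the subformulas singled out by a heavy-path decomposition, and by summing \emph{square roots} of influences. The resulting average is not the one that defines $\Inf[f]$, but this does not matter, because we need only one cheap coordinate.

\subsection{Organization}

Section~\ref{sec:trees} treats decision trees and Section~\ref{sec:formulas} treats formulas. Appendix~\ref{app:split} contains the calculation behind Lemma~\ref{lem:split}, and Appendix~\ref{app:counter} contains the covariance counterexample.

\paragraph{Proofs of the main theorems.}
Theorems~\ref{thm:readk} and~\ref{thm:depth} are deduced from Lemmas~\ref{lem:len} and~\ref{lem:cov} at the end of Section~\ref{sec:cov}. Theorem~\ref{thm:formula} is deduced from Lemma~\ref{lem:split} and Theorem~\ref{thm:cheap} at the end of Section~\ref{sec:choose}.

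\section{Entropy-Influence for decision trees}\label{sec:trees}

After fixing notation in Section~\ref{sec:defs}, we prove Lemma~\ref{lem:len} in Section~\ref{sec:len} and Lemma~\ref{lem:cov} in Section~\ref{sec:cov}.

\subsection{Definitions and Notation}\label{sec:defs}

\paragraph{Entropy.}
Let $\phi(t)=t\log(1/t)$, with $\phi(0)=0$, and let $h(p)=\phi(p)+\phi(1-p)$ be the binary entropy function. We use the standard bound $h(p)\le p\log(e/p)$. For $\alpha,\beta,\gamma\ge0$, put
\[
\eta(\alpha,\beta,\gamma)=\phi(\alpha)+\phi(\beta)+\phi(\gamma)-\phi(\alpha+\beta+\gamma).
\]
This is $\alpha+\beta+\gamma$ times the entropy of the normalized triple, so it is concave and homogeneous of degree one. Hence, for triples $p_j$ and weights $c_j\ge0$,
\begin{equation}\label{eq:super}
\sum_jc_j\,\eta(p_j)\le\eta\Bigl(\sum_jc_jp_j\Bigr).
\end{equation}

\paragraph{Fourier analysis.}
Inputs are uniformly distributed. For $f:\bits^n\to\mathbb R$ we have $\Var[f]=\sum_{S\ne\emptyset}\wh f(S)^2$, $\Inf_i[f]=\sum_{S\ni i}\wh f(S)^2$, and $\Inf[f]=\sum_i\Inf_i[f]\ge\Var[f]$. For Boolean $f$, also $\Inf_i[f]=\Pr[f(x)\ne f(x^{\oplus i})]$, where $x^{\oplus i}$ is $x$ with coordinate $i$ flipped. See~\cite{OD14} for background. We will use the following consequence of the edge-isoperimetric inequality.

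\begin{fact}[{\cite{OWZ11}; see \cite[Appendix B]{WWW14}}]\label{fact:iso}
Every $f:\bits^n\to\bits$ satisfies $h(\Var[f])\le2\cdot\Inf[f]$.
\end{fact}

Given a real-valued $f$, a coordinate $i$, and a set $S\subseteq[n]\setminus\{i\}$, write
\[
a_S=\wh f(S),\qquad b_S=\wh f(S\cup\{i\}),\qquad w_S=a_S^2+b_S^2,\qquad q_S=\frac{(a_S+b_S)^2}{2w_S}.
\]
Sets with $w_S=0$ are omitted from all sums. Since $\wh{f_\pm}(S)=a_S\pm b_S$, we have
\begin{equation}\label{eq:children}
\wh{f_+}(S)^2=2w_Sq_S,\qquad\wh{f_-}(S)^2=2w_S(1-q_S).
\end{equation}
Averaging these two equalities and summing against $|S|$ gives~\eqref{eq:infrec}. The next proposition is proved in Appendix~\ref{app:split}.

\begin{proposition}\label{prop:pair}
With this notation,
\begin{align}
w_S\,h(q_S)&\ge w_S-3b_S^2,\label{eq:gross}\\
\phi(a_S^2)+\phi(b_S^2)&\le\tfrac12\Bigl(\phi\bigl(\wh{f_+}(S)^2\bigr)+\phi\bigl(\wh{f_-}(S)^2\bigr)\Bigr)+w_S\,h(b_S^2/w_S)+3b_S^2.\label{eq:pair}
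\end{align}
\end{proposition}

\paragraph{Decision trees.}
In this section the leaves of a tree may carry real values. As usual, no variable is queried twice on one path. The root has depth $0$, so the expected depth is $\sum_v2^{-|v|}$, where $v$ ranges over internal nodes.

We will \emph{unroll} recursions as follows. Suppose that a quantity $Q$, defined on subtrees, vanishes at the leaves, and that its value at $v$ exceeds its average over the two children of $v$ by $\Delta_v$. Then $Q[T]=\sum_v2^{-|v|}\Delta_v$.

For a node $v$ that queries $x_i$, apply the notation above to $f_v$ and $i$, and set
\[
\alpha_v=b_\emptyset^2,\qquad\beta_v=\sum_{S\ne\emptyset}b_S^2,\qquad\gamma_v=\sum_{S\ne\emptyset}a_S^2.
\]
Parseval's identity and~\eqref{eq:children} give
\begin{equation}\label{eq:node}
\begin{aligned}
\Var[f_v]&=\alpha_v+\beta_v+\gamma_v,&\tfrac12\bigl(\Var[f_{v,+}]+\Var[f_{v,-}]\bigr)&=\beta_v+\gamma_v,\\
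\Inf_i[f_v]&=\alpha_v+\beta_v,&\Cov[f_{v,+},f_{v,-}]&=\gamma_v-\beta_v.
\end{aligned}
\end{equation}
For the rest of the section, abbreviate $V=\Var[f]$, $I=\Inf[f]$, and $L=\Len[T]$. Unrolling the variance gives $V=\sum_v2^{-|v|}\alpha_v$, and unrolling~\eqref{eq:infrec} gives $I=\sum_v2^{-|v|}(\alpha_v+\beta_v)$. Together with the definition of $L$, this shows that
\begin{equation}\label{eq:totals}
\sum_v2^{-|v|}(\alpha_v,\beta_v,\gamma_v)=(V,\;I-V,\;L-I).
\end{equation}
In particular $\Cov[T]=(L-I)-(I-V)$, which is~\eqref{eq:lencov}.

\subsection{General decision trees}\label{sec:len}

We first bound the increase of $\Psi$ at one node.

\begin{lemma}\label{lem:node}
At every internal node $v$,
\[
\Psi[f_v]\le\tfrac12\bigl(\Psi[f_{v,+}]+\Psi[f_{v,-}]\bigr)+\eta(\alpha_v,\beta_v,\gamma_v)+3\beta_v.
\]
\end{lemma}

\begin{proof}
We drop the subscript $v$. For a function $g$, let $\Phi[g]=\sum_{S\ne\emptyset}\phi(\wh g(S)^2)$, so that $\Psi[g]=\Phi[g]-\phi(\Var[g])$. Sum~\eqref{eq:pair} over all nonempty $S\not\ni i$, and add the term $\phi(\alpha)$ of the set $\{i\}$. This gives
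\[
\Phi[f]\le\phi(\alpha)+\tfrac12\bigl(\Phi[f_+]+\Phi[f_-]\bigr)+\sum_{S\ne\emptyset}w_S\,h(b_S^2/w_S)+3\beta.
\]
Since $w_S\,h(b_S^2/w_S)=\eta(0,b_S^2,a_S^2)$, inequality~\eqref{eq:super} bounds the remaining sum by
\[
\eta(0,\beta,\gamma)=\phi(\beta)+\phi(\gamma)-\phi(\beta+\gamma).
\]
By~\eqref{eq:node} and the concavity of $\phi$,
\[
\tfrac12\bigl(\Phi[f_+]+\Phi[f_-]\bigr)\le\tfrac12\bigl(\Psi[f_+]+\Psi[f_-]\bigr)+\phi(\beta+\gamma).
\]
The two occurrences of $\phi(\beta+\gamma)$ cancel. Subtracting $\phi(\Var[f])=\phi(\alpha+\beta+\gamma)$ from both sides proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:len}]
Unroll Lemma~\ref{lem:node}, and then apply~\eqref{eq:super} and~\eqref{eq:totals}:
\begin{align*}
\Psi[f]&\le\eta(V,\,I-V,\,L-I)+3(I-V)\\
&=L\cdot h(I/L)+I\cdot h(V/I)+3(I-V).
\end{align*}
The first term is at most $I\log(eL/I)$. With $\rho=V/I\in(0,1]$, the other two terms sum to
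\[
I\cdot\Bigl(\rho\log\frac1\rho+(1-\rho)\log\frac8{1-\rho}\Bigr)\le I\log9,
\]
by Jensen's inequality. Finally, $\log(9e)<5$.
\end{proof}

\subsection{Covariance in read-$k$ decision trees}\label{sec:cov}

The covariance bounds of~\cite{WWW14,Sha18} come from inductions that weight each Fourier coefficient by a count of occurrences of variables. We follow this outline, but with a count that is exactly additive over the two subtrees. Its logarithm then grows by an entropy at each node.

For nonempty $S$, say that a node $v$ \emph{completes} $S$ if $v$ queries a variable of $S$, and every variable of $S$ is queried on the path from the root to $v$ (including $v$). Let $m_T(S)$ be the number of nodes that complete $S$. If $\wh f(S)\ne0$, then some root-to-leaf path queries all of $S$, because $f$ is a linear combination of the indicators of the leaves. Hence $m_T(S)\ge1$ in this case. Define
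\[
M[T]=\sum_{S\ne\emptyset:\ \wh f(S)\ne0}\wh f(S)^2\log m_T(S).
\]

\begin{lemma}\label{lem:potential}
Every decision tree $T$ satisfies $\Cov[T]\le M[T]+(I-V)$.
\end{lemma}

\begin{proof}
Let the root $v$ query $x_i$, and let $T_+$ and $T_-$ be its subtrees. Then $m_T(\{i\})=1$. For nonempty $S\not\ni i$, write $m_\pm=m_{T_\pm}(S)$. Since $x_i$ is queried at the root and nowhere else,
\[
m_T(S)=m_T(S\cup\{i\})=m_++m_-.
\]
By~\eqref{eq:children}, the sets $S$ and $S\cup\{i\}$ together contribute
\[
w_S\Bigl(q_S\log\frac{m_++m_-}{m_+}+(1-q_S)\log\frac{m_++m_-}{m_-}\Bigr)
\]
to $M[T]-\frac12(M[T_+]+M[T_-])$. Here a term with coefficient zero is omitted; in any other term the denominator is positive. By Gibbs' inequality the contribution is at least $w_S\,h(q_S)$, and by~\eqref{eq:gross} this is at least $a_S^2-2b_S^2$. Summing over $S$ gives
\[
M[T]-\tfrac12\bigl(M[T_+]+M[T_-]\bigr)\ge\gamma_v-2\beta_v=\Cov[f_{v,+},f_{v,-}]-\beta_v.
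\]
The same argument applies to every subtree. Unrolling and using~\eqref{eq:totals}, we get $M[T]\ge\Cov[T]-(I-V)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
In a read-$k$ tree, $m_T(S)\le k|S|$. Since $\log s\le s-1$ for every positive integer $s$,
\[
M[T]\le\sum_{S\ne\emptyset}\wh f(S)^2\bigl(\log k+|S|-1\bigr)=V\log k+(I-V).
\]
Now apply Lemma~\ref{lem:potential}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:readk} and~\ref{thm:depth}]
We may assume that $f$ is nonconstant. As $f$ is Boolean, $\wh f(\emptyset)^2=1-V$, and so $\ent[\wh f^2]=\Psi[f]+h(V)$. Lemma~\ref{lem:len} and Fact~\ref{fact:iso} give
\[
\ent[\wh f^2]\le\bigl(7+\log(L/I)\bigr)\cdot I.
\]
If $T$ is read-$k$, then~\eqref{eq:lencov} and Lemma~\ref{lem:cov} give $L\le V\log k+4I$. Since $V\le I$, Theorem~\ref{thm:readk} follows. If $T$ has expected depth $d$, then $L\le d$ because $\Var[f_v]\le1$ for every $v$. This proves Theorem~\ref{thm:depth}.
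\end{proof}

\section{Entropy-Influence for read-$k$ formulas}\label{sec:formulas}

In this section we prove Theorem~\ref{thm:cheap}. Throughout, $f$ is a nonconstant function computed by a fixed read-$k$ De Morgan formula, and $\bigx\sim\wh f^2$. We identify a node of the formula with the subformula below it. For $J\subseteq[n]$, write $\Inf_J[f]=\sum_{j\in J}\Inf_j[f]$. We use two classical results.

\begin{fact}[Khrapchenko~\cite{Khr71}]\label{fact:khr}
If $g$ is computed by a De Morgan formula with $s$ leaves, then $\Inf[g]\le\sqrt s$.
\end{fact}

The usual form of this result is $s\ge N^2/(|g^{-1}(1)|\cdot|g^{-1}(-1)|)$, where $N$ counts the cube edges on which $g$ changes. The form above follows because $N=2^{n-1}\Inf[g]$ and the denominator is at most $4^{n-1}$.

\begin{fact}[Finner~\cite{Fin92}]\label{fact:finner}
Let $A_1,\dots,A_m$ be events determined by independent bits, such that each bit is used by at most $k$ of them. Then $\Pr[A_1\cap\dots\cap A_m]\le\prod_s\Pr[A_s]^{1/k}$.
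\end{fact}

\begin{lemma}\label{lem:few}
If $g$ is computed by a read-$k$ De Morgan formula, then at most $k/\delta^2$ coordinates have $\Inf_i[g]>\delta$.
\end{lemma}

\begin{proof}
Suppose there are $m$ such coordinates, and fix all the other variables uniformly at random. The restricted function has expected total influence at least $\delta m$. It is always either constant or computed by a formula with at most $km$ leaves. By Fact~\ref{fact:khr}, $\delta m\le\sqrt{km}$.
\end{proof}

\subsection{Witnesses}

\begin{definition}
Let $r\ge1$ be an integer. A set $J\subseteq[n]\setminus\{i\}$ is an \emph{$r$-witness} for $i$ if there is an event $A\subseteq\bits^n$ such that
\begin{itemize}
\item $A$ depends only on the variables in $J$,
\item $\Pr[A]\le2^{-r}$, and
\item $A$ contains every $x$ with $f(x)\ne f(x^{\oplus i})$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:witness}
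If $J$ is an $r$-witness for $i$, then $\Pr[\,i\in\bigx\text{ and }\bigx\cap J=\emptyset\,]\le2^{-r}\cdot\Inf_i[f]$.
\end{lemma}

\begin{proof}
Consider the derivative $D=(f_+-f_-)/2=\sum_{S\ni i}\wh f(S)\prod_{j\in S\setminus\{i\}}x_j$. It vanishes outside $A$, and $\E[D^2]=\Inf_i[f]$. Let $\E_J$ denote averaging over the variables in $J$. This operation keeps exactly the terms with $S\cap J=\emptyset$, so the probability in question equals $\E[(\E_JD)^2]$. By Cauchy--Schwarz, $(\E_JD)^2=(\E_J[\mathbf 1_AD])^2\le\Pr[A]\cdot\E_J[D^2]$. Averaging over the remaining variables proves the lemma.
\end{proof}

The next lemma provides witnesses of small total influence. We prove it in Section~\ref{sec:build}.

\begin{lemma}\label{lem:main}
Let $r\ge1$ be an integer, and let $U_r=\{i:0<\Inf_i[f]\le2^{-r}/k\}$. One can choose an $r$-witness $J_{i,r}$ for each $i\in U_r$ so that
\[
\sum_{i\in U_r}\sqrt{\Inf_{J_{i,r}}[f]}\le B_r\sum_{j\in[n]}\sqrt{\Inf_j[f]},\qquad\text{where }B_r=12\,k^7\,16^r.
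\]
\end{lemma}

\subsection{Constructing the witnesses}\label{sec:build}

We begin with a heavy-path decomposition~\cite{ST83} of the formula. Give each leaf labeled by $x_j$ or its negation the weight $\Inf_j[f]$, and let $W(u)$ be the total weight of the leaves below a node $u$. At each gate, call the child of smaller weight \emph{light} and the other child \emph{heavy}, breaking ties arbitrarily. A \emph{block} is a node that is the root, a light child, or a leaf.

\begin{lemma}\label{lem:sqrt}
$\displaystyle\sum_{\text{blocks }u}\sqrt{W(u)}\le3k\sum_{j\in[n]}\sqrt{\Inf_j[f]}$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of $\sqrt W$ over the leaves, so that $Z\le k\sum_j\sqrt{\Inf_j[f]}$. If the children of a gate have weights $y\le z$, then $\sqrt{y+z}\le\sqrt z+\frac12\sqrt y$, as one sees by squaring. Equivalently,
\[
\tfrac12\sqrt y\le\sqrt y+\sqrt z-\sqrt{y+z}.
\]
Summed over all gates, the right side telescopes to $Z-\sqrt{W(\mathrm{root})}$. The root and the light children therefore contribute at most $2Z$ in total, and the leaves contribute $Z$.
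\end{proof}

The blocks form a tree of their own. From a block $u$ that is not a leaf, follow heavy children down to a leaf. Let $u_1,\dots,u_{s-1}$ be the light children of the gates on this path, from top to bottom, and let $u_s$ be the final leaf. We call $u_1,\dots,u_s$ the \emph{members} of $u$, in this order, and we call $u$ their \emph{owner}. Every block other than the root has exactly one owner.

For $t<s$, say that $u_t$ \emph{passes} on an input if it is true and feeds an AND gate, or is false and feeds an OR gate. Then $u$ is a decision list over its members. Its value is that of the first member that does not pass, or that of $u_s$ if all the earlier members pass.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $\delta=2^{-r}/k$ and $m=2k/\delta^2$, which is an integer. Say that a coordinate is \emph{strong} in a block if its influence on the function computed by that block exceeds $\delta$. Call a block \emph{active} if some coordinate is strong in it.

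An active block takes each of its two values with probability at least $\delta/2$, since any influence is at most twice the probability of the rarer value. Distinct members of a block have no leaves in common, so each variable occurs in at most $k$ of them. By Fact~\ref{fact:finner}, any $m$ active members of one block, not including its last member, all pass with probability at most
\begin{equation}\label{eq:pass}
(1-\delta/2)^{m/k}\le e^{-1/\delta}\le\delta.
\end{equation}

\paragraph{Construction.}
Fix $i\in U_r$ and a leaf $\ell$ labeled by $x_i$ or its negation. The coordinate $i$ is strong in $\ell$ and is not strong in the root. Moving up from $\ell$ through successive owners, let $p$ be the first block in which $i$ is not strong, and let $b$ be the member of $p$ from which we arrived. Then $i$ is strong in $b$, so $b$ is active. There are two cases.
\begin{enumerate}
\item[(a)] \emph{At least $m$ active members of $p$ precede $b$.} We say that $i$ \emph{uses} the last $m$ of them. Let $A_\ell$ be the event that these $m$ blocks all pass on both $x$ and $x^{\oplus i}$.
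\item[(b)] \emph{Fewer than $m$ active members of $p$ precede $b$.} We say that $i$ \emph{uses} $p$. Let $A_\ell$ be the event that $p$ takes different values on $x$ and $x^{\oplus i}$.
\end{enumerate}
We have $\Pr[A_\ell]\le\delta$, by~\eqref{eq:pass} in case (a) and by the choice of $p$ in case (b). Let $A$ be the union of the events $A_\ell$ over the at most $k$ leaves of $x_i$. Let $J_{i,r}$ be the set of coordinates other than $i$ that occur in a block used by $i$.

\paragraph{The set $J_{i,r}$ is a witness.}
We have $\Pr[A]\le k\delta=2^{-r}$. Each $A_\ell$ is invariant under flipping $x_i$, so $A$ depends only on the variables in $J_{i,r}$.

Now suppose $f(x)\ne f(x^{\oplus i})$. Say that a block \emph{changes} if its values on $x$ and $x^{\oplus i}$ differ. If a non-leaf block changes, then one of its members changes. The members before the first such member have equal values on the two inputs. They must all pass, since otherwise the block would not change.

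Start at the root, and repeatedly move to the first member that changes. We end at a leaf $\ell$, which must be labeled by $x_i$ or its negation. Every block on this path changes, and every member preceding a block of the path passes on both inputs. The blocks $p$ and $b$ chosen for $\ell$ lie on the path. Hence $x\in A_\ell$ in either case.

\paragraph{Each block is used by few coordinates.}
Suppose that $i$ uses a block $u$. In case (a), $i$ is strong in one of the next $m$ active members after $u$ in the list of its owner. In case (b), $i$ is strong in one of the first $m$ active members of $u$. So $i$ is strong in one of at most $2m$ blocks determined by $u$. By Lemma~\ref{lem:few}, the number of coordinates that use $u$ is at most
\[
2m\cdot k/\delta^2=4k^2/\delta^4=4k^6\,16^r.
\]

\paragraph{Summing.}
The quantity $\Inf_{J_{i,r}}[f]$ is at most the sum of $W(u)$ over the blocks $u$ used by $i$. The square root is subadditive, so
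\[
\sum_{i\in U_r}\sqrt{\Inf_{J_{i,r}}[f]}\le\sum_{i\in U_r}\ \sum_{u\text{ used by }i}\sqrt{W(u)}\le4k^6\,16^r\sum_{\text{blocks }u}\sqrt{W(u)}.
\]
Lemma~\ref{lem:sqrt} completes the proof.
\end{proof}

\subsection{Finding a cheap coordinate}\label{sec:choose}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}]
Divide the inequality of Lemma~\ref{lem:main} by $2^rB_r$ and sum over $r\ge1$:
\[
\sum_{i:\,\Inf_i[f]>0}\ \sum_{r:\,i\in U_r}\frac{\sqrt{\Inf_{J_{i,r}}[f]}}{2^rB_r}\le\sum_{i:\,\Inf_i[f]>0}\sqrt{\Inf_i[f]}.
\]
Hence there is a coordinate $i$ with $\tau:=\Inf_i[f]>0$ whose inner sum is at most $\sqrt\tau$. Fix this $i$. The values of $r$ with $i\in U_r$ are $1,\dots,t$ for some $t\ge0$, and $\tau>2^{-(t+1)}/k$. For $1\le r\le t$, we have
\begin{equation}\label{eq:lambda}
\Inf_{J_{i,r}}[f]\le\Lambda_r\tau,\qquad\text{where }\Lambda_r=(2^rB_r)^2=144\,k^{14}\,2^{10r}.
\end{equation}

Let $R$ be the least $r\le t$ such that $\bigx$ meets $J_{i,r}$, and let $R=t+1$ if there is none. Note that $R$ is a function of $\bigx\setminus\{i\}$. We claim that
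\begin{equation}\label{eq:R}
\Pr[R=r]\le\Lambda_r\tau\qquad\text{for }1\le r\le t+1.
\end{equation}
For $r\le t$, this follows from~\eqref{eq:lambda} and a union bound, as $\Pr[j\in\bigx]=\Inf_j[f]$. For $r=t+1$, it holds because $1<k2^{t+1}\tau\le\Lambda_{t+1}\tau$.

Let $\pi_r=\Pr[R=r\mid i\in\bigx]$. By Lemma~\ref{lem:witness}, $\Pr[R>r\mid i\in\bigx]\le2^{-r}$ for $1\le r\le t$, and therefore $\sum_rr\pi_r\le2$. Gibbs' inequality, applied with the weights $2^{-r}$, then gives $\sum_r\pi_r\log(1/\pi_r)\le\sum_rr\pi_r\le2$.

Conditioning on $R$ in place of $\bigx\setminus\{i\}$ can only increase entropy. Summing over the $r$ with $\pi_r>0$, and using $h(p)\le p\log(e/p)$ and~\eqref{eq:R}, we obtain
\begin{align*}
\cost_i[f]&\le\sum_r\Pr[R=r]\cdot h\Bigl(\frac{\pi_r\tau}{\Pr[R=r]}\Bigr)
\le\tau\sum_r\pi_r\log\frac{e\Lambda_r}{\pi_r}\\
&=\tau\Bigl(\log(144e)+14\log k+10\sum_rr\pi_r+\sum_r\pi_r\log\frac1{\pi_r}\Bigr).
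\end{align*}
Since $\log(144e)<9$, this is at most $(31+14\log k)\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $C=34+14\log k$. We induct on $n$, the claim being trivial for constant functions. If $f$ is nonconstant, take the coordinate $i$ given by Theorem~\ref{thm:cheap}. Each of $f_+$ and $f_-$ is a function of $n-1$ variables that is either constant or computed by a read-$k$ De Morgan formula. By Lemma~\ref{lem:split}, the inductive hypothesis, and~\eqref{eq:infrec},
\[
\ent[\wh f^2]\le\tfrac C2\bigl(\Inf[f_+]+\Inf[f_-]\bigr)+C\cdot\Inf_i[f]=C\cdot\Inf[f].\qedhere
\]
\end{proof}

\begin{thebibliography}{KKLMS20}

\bibitem[CKLS16]{CKLS16} S.~Chakraborty, R.~Kulkarni, S.~V. Lokam, and N.~Saurabh. Upper bounds on Fourier entropy. \emph{Theoretical Computer Science}, 654, 2016.

\bibitem[Fin92]{Fin92} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 20(4), 1992.

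\bibitem[FK96]{FK96} E.~Friedgut and G.~Kalai. Every monotone graph property has a sharp threshold. \emph{Proceedings of the AMS}, 124(10), 1996.

\bibitem[GMP26]{GMP26} M.~J. Gonz\'alez, P.~MacManus, and M.~C. Pereyra. Further evidence towards the Fourier Entropy-Influence conjecture. arXiv:2606.00246, 2026.

\bibitem[GSTW16]{GSTW16} P.~Gopalan, R.~Servedio, A.~Tal, and A.~Wigderson. Degree and sensitivity: tails of two distributions. arXiv:1604.07432, 2016.

\bibitem[Gro75]{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{American Journal of Mathematics}, 97(4), 1975.

\bibitem[Han25]{Han25} X.~Han. A new bound for the Fourier-Entropy-Influence conjecture. \emph{Combinatorica}, 45, 2025.

\bibitem[KKLMS20]{KKLMS20} E.~Kelman, G.~Kindler, N.~Lifshitz, D.~Minzer, and M.~Safra. Towards a proof of the Fourier-Entropy conjecture? \emph{Geometric and Functional Analysis}, 30(4), 2020.

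\bibitem[Khr71]{Khr71} V.~M. Khrapchenko. Method of determining lower bounds for the complexity of $\Pi$-schemes. \emph{Mathematical Notes}, 10, 1971.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[OT13]{OT13} R.~O'Donnell and L.-Y. Tan. A composition theorem for the Fourier Entropy-Influence conjecture. In \emph{ICALP}, 2013.

\bibitem[OWZ11]{OWZ11} R.~O'Donnell, J.~Wright, and Y.~Zhou. The Fourier Entropy-Influence conjecture for certain classes of Boolean functions. In \emph{ICALP}, 2011.

\bibitem[PS26]{PS26} M.~Paraashar and N.~Saurabh. Fourier entropy bounds via approximations. arXiv:2611.06451, 2026.

\bibitem[Sha18]{Sha18} G.~Shalev. On the Fourier Entropy Influence conjecture for extremal classes. arXiv:1806.03646, 2018.

\bibitem[Shm26]{Shm26} Y.~Shmalo. Fourier entropy of threshold functions and their compositions. arXiv:2610.16069, 2026.

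\bibitem[ST83]{ST83} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{Journal of Computer and System Sciences}, 26(3), 1983.

\bibitem[WWW14]{WWW14} A.~Wan, J.~Wright, and C.~Wu. Decision trees, protocols, and the Fourier Entropy-Influence conjecture. In \emph{ITCS}, 2014. arXiv:1312.3003.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

We use the two-point logarithmic Sobolev inequality of Gross~\cite{Gro75}. It states that if $F(y)=a+by$ for a uniform bit $y\in\bits$ and real $a,b$, then
\[
\E[F^2\ln F^2]-\E[F^2]\ln\E[F^2]\le2b^2.
\]

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
We drop the subscript $S$. Expanding the definitions and using~\eqref{eq:children},
\begin{align*}
\phi(a^2)+\phi(b^2)&=\phi(w)+w\,h(b^2/w),\\
\tfrac12\bigl(\phi((a+b)^2)+\phi((a-b)^2)\bigr)&=\phi(w)-w\bigl(1-h(q)\bigr).
\end{align*}
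By the second identity, the left side of Gross's inequality equals $w(1-h(q))\ln2$. Since $2/\ln2<3$, we get $w(1-h(q))\le3b^2$, which is~\eqref{eq:gross}. Subtracting the second identity from the first and applying this bound gives~\eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The event $\bigx\setminus\{i\}=S$ has probability $w_S$, and conditioned on it, $i\in\bigx$ with probability $b_S^2/w_S$. Hence $\cost_i[f]=\sum_Sw_S\,h(b_S^2/w_S)$. Also $\Inf_i[f]=\sum_Sb_S^2$. The lemma now follows by summing~\eqref{eq:pair} over all $S\subseteq[n]\setminus\{i\}$.
\end{proof}

\section{Large covariance counterexample}\label{app:counter}

The next proposition shows that the bound $\Cov[T]\le(k-1)\cdot\Var[f]$ of~\cite{WWW14} is optimal. In particular, the inequality $\Cov[T]\le\log k\cdot\Var[f]$ fails for every $k\ge3$.

\begin{proposition}
For all integers $k\ge2$ and $s\ge1$, there is a read-$k$ decision tree $T$ that computes a nonconstant Boolean function $f$ and satisfies
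\[
\Cov[T]\ge(k-1)(1-4^{-s})\cdot\Var[f].
\]
\end{proposition}

\begin{proof}
Let $N_j=2^js$. For a set $A$ of $N_j$ variables, we define a read-$(j+1)$ tree $T_j(A)$ that computes the AND of the variables in $A$. To \emph{scan} a set means to query its variables in order, stopping with the output ``false'' as soon as one of them is false.

The tree $T_0(A)$ scans $A$ and then outputs ``true''. For $j\ge1$, split $A$ into halves $A'$ and $A''$. The root of $T_j(A)$ queries a fresh dummy variable. One subtree scans $A'$ and then runs $T_{j-1}(A'')$. The other scans $A''$ and then runs $T_{j-1}(A')$. Each variable of $A$ occurs once in one subtree and at most $j$ times in the other, and each dummy variable occurs once. So $T_j(A)$ is read-$(j+1)$.

Every node of a scan has a constant child, and so it contributes no covariance. Both children of the root compute the AND of $N_j$ variables, which has variance $4\cdot2^{-N_j}(1-2^{-N_j})$. The two copies of $T_{j-1}$ are rooted at depth $1+N_{j-1}$. Thus $\Cov[T_0]=0$ and
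\[
\Cov[T_j]=4\cdot2^{-N_j}\bigl(1-2^{-N_j}\bigr)+2^{-N_{j-1}}\Cov[T_{j-1}].
\]
Since $N_j=2N_{j-1}$, induction gives
\[
\Cov[T_j]=4\cdot2^{-N_j}\sum_{t=1}^j\bigl(1-2^{-N_t}\bigr)\ge j\,(1-4^{-s})\cdot4\cdot2^{-N_j}.
\]
The function computed by $T_j$ has variance at most $4\cdot2^{-N_j}$, so $T=T_{k-1}$ has the required property.
\end{proof}

\end{document}
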